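\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\uT}{\overline{\mathrm{T}}{}}
\newcommand{\lT}{\underline{\mathrm{T}}{}}
\newcommand{\uE}{\overline{E}{}}
\newcommand{\uU}{\overline{U}{}}
\newcommand{\I}[1]{I_{\{#1\}}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Perron--Frobenius theorem for arbitrary finite imprecise Markov chains}
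\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regularly absorbing imprecise Markov chain is known to converge to a unique
invariant upper expectation. We describe the limit behaviour of \emph{every}
stationary imprecise Markov chain with finitely many states. A one-step
accessibility relation divides the states into \emph{persistent classes}, each
with a period, and a remainder. The chain converges for all initial models if and
only if all persistent classes are aperiodic. More generally, the periods of the
upper transition operator are exactly the divisors of the least common multiple of
the class periods. Its periodic points are parametrised by a full-dimensional
convex cone with one coordinate for each cyclic class, and this yields all
invariant upper expectations. The credal sets need not be polytopes. The proofs
also give the exact periods and the exact dimension of the eigenspace for every
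convex, monotone and additively homogeneous map with an eigenvector, where the
spectral theorem of Akian and Gaubert gives upper bounds.
\end{abstract}

\maketitle

\section{Introduction}
In an imprecise Markov chain, the transition probabilities out of each state are
only known to lie in some set. Inferences about the state at time $n$ then take
the form of tight bounds on expectations, and a basic question is what happens to
these bounds as $n$ grows. For a precise chain, the answer can be read off from a
graph: one finds the recurrent classes and their periods. Our aim is an equally
complete answer for imprecise chains.

Improving on work by Hartfiel \cite{hartfiel} and others, de Cooman, Hermans and
Quaeghebeur \cite{source} proved that the bounds converge, to a limit that does
not depend on the initial model, when the chain is \emph{regularly absorbing}.
Hermans and de Cooman \cite{hermans} showed that this condition is also necessary
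for that conclusion. For all other chains, \cite{source} raises the problem of
describing the periods and the periodic points. \v{S}kulj \cite{skulj} classified
a family of extremal invariant models for such chains. The recent work of
Sangalli, Quaeghebeur and Krak \cite{sangalli} goes in another direction, and
concerns chains all of whose transition matrices are irreducible.

Two papers come closest to a solution. Akian and Gaubert \cite{akian} bound the
periods, and the dimension of the set of periodic points, by means of a
\emph{critical graph}. Their bounds are attained when the sets of transition
probabilities are polytopes, by results that go back to Schweitzer and Federgruen
\cite{sf77,sf78} among others, but they are not attained in general. De Bock,
Erreygers and Persiau \cite{debock} ask when the bounds on expectations converge,
to a limit that may depend on the initial state. They give a sufficient condition,
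and prove it necessary for polytopes and for chains whose transient states are all
absorbed.

We give a necessary and sufficient condition for convergence, and determine the
periods and dimensions exactly, without any of these hypotheses. What has to be
taken into account is that a transition may be impossible without some risk of
leaving a class, and yet possible with a risk that is arbitrarily small in
comparison with the probability of the transition.

The remainder of this Introduction fixes notation and recalls the known theorem.
Section~\ref{sec:access} classifies the states. Section~\ref{sec:convergence}
contains the main theorem and compares it with the literature, and
Section~\ref{sec:convex} extends it to convex operators. The examples in
Section~\ref{sec:examples} show, among other things, that our criterion cannot be
replaced by one that uses finitely many values of the operator. The proofs are in
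the Appendix.

\subsection{Imprecise Markov chains}
Let $\X$ be a set of $N\geq1$ states and $\LL(\X)$ the space of real-valued maps
on $\X$, with the point-wise order and the supremum norm. We write $I_A$ for the
indicator of $A\subseteq\X$ and $A^c$ for $\X\setminus A$, and we identify real
numbers with constant maps. An \emph{upper expectation} is a subadditive,
non-negatively homogeneous functional $\uE$ on $\LL(\X)$ with
$\min h\leq\uE(h)\leq\max h$ for all $h$.

A stationary imprecise Markov chain assigns to each state $x$ a \emph{credal set}
$\Q(\cdot\vert x)$: a non-empty closed convex set of probability mass functions on
$\X$. Its \emph{upper transition operator} is given by
\begin{equation}
  \uT h(x)\coloneqq\max\Bigl\{\sum_{y\in\X}q(y)h(y)\colon q\in\Q(\cdot\vert x)\Bigr\},
\end{equation}
and its lower transition operator by $\lT h\coloneqq-\uT(-h)$. The upper
transition operators are exactly the operators whose components are upper
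expectations. If $\uE_1$ models the initial state, then the upper expectation for
the state at time $n$ is $\uE_n=\uE_1\circ\uT^{n-1}$ \cite[Section~3]{source}.

\subsection{The Perron--Frobenius Theorem for regularly absorbing chains}
Let $\mathcal{R}$ be the set of states $x$ with $\min\uT^n\I{x}>0$ for all large
$n$. The chain is \emph{regularly absorbing} if $\mathcal{R}\neq\emptyset$ and if
for each $y\notin\mathcal{R}$ there is an $n$ with $\lT^nI_{\mathcal{R}}(y)>0$.

\begin{theorem}[{\cite[Theorem~5.1]{source}}]\label{thm:old}
If the chain is regularly absorbing, then exactly one upper expectation
$\uE_\infty$ is \emph{$\uT$-invariant}, meaning that
$\uE_\infty\circ\uT=\uE_\infty$, and $\uE_n\to\uE_\infty$ point-wise for every
$\uE_1$.
\end{theorem}

As in \cite{debock}, we call $\uT$ \emph{convergent} if $\uT^nh$ converges for all
$h$, and \emph{ergodic} if moreover all limits are constant. A map $\xi$ is a
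\emph{periodic point} if $\uT^r\xi=\xi$ for some $r\geq1$. The least such $r$ is
its \emph{period}.

\section{Accessibility relations}\label{sec:access}
\subsection{Accessibility within a set}
We let accessibility depend on a set of states that the system should not leave.

\begin{definition}[Accessibility within a set]\label{def:access}
For $B\subseteq\X$ and $x,y\in B$, we write $x\to_By$ if
\begin{equation}\label{eq:test}
  \uT(\epsilon\I{y}-I_{B^c})(x)>0\quad\text{for all $\epsilon>0$}.
\end{equation}
\end{definition}
\noindent
In terms of credal sets, $x\to_By$ means that for every $\epsilon>0$ there is a
$q\in\Q(\cdot\vert x)$ with $q(B^c)<\epsilon q(y)$. For $B=\X$ this is the
one-step accessibility relation of \cite{source}. A comparison of probabilities of
this kind also underlies limit-sure reachability in concurrent games \cite{ahk}.
For polytopes, the quantifier over $\epsilon$ can be removed.

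\begin{proposition}\label{prop:polytope}
Let $x,y\in B$. If some $q\in\Q(\cdot\vert x)$ has $q(B)=1$ and $q(y)>0$, then
$x\to_By$. The converse holds if $\Q(\cdot\vert x)$ is a polytope.
\end{proposition}

\subsection{Persistent classes and their periods}
\begin{definition}[Persistence]\label{def:persistent}
A non-empty set $B\subseteq\X$ is \emph{persistent} if for all $x,y\in B$ there is
a $\to_B$-path of positive length from $x$ to $y$. A \emph{persistent class} is a
persistent set that is maximal for inclusion.
\end{definition}
\noindent
Since $\uT$ is monotone,
\begin{equation}\label{eq:monotone}
  x\to_By\text{ and }B\subseteq B'\quad\Longrightarrow\quad x\to_{B'}y.
\end{equation}
The union of two intersecting persistent sets is therefore persistent, and the
persistent classes are disjoint. We call their elements \emph{persistent states}.
A pair $(x,y)$ is a \emph{persistent transition} if $x\to_Cy$ for some persistent
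class $C$.

The classes can be found by a refinement procedure modelled on the decomposition
of a Markov decision process into maximal end components \cite{dealfaro}. Let
$\Pi_0\coloneqq\{\X\}$. Obtain the partition $\Pi_{k+1}$ by splitting each block
$B\in\Pi_k$ into the communication classes (strongly connected components) of
$\to_B$.

\begin{proposition}\label{prop:algorithm}
We have $\Pi_N=\Pi_{N-1}$. The persistent classes are the blocks of this partition
other than the singletons $\{x\}$ with $x\not\to_{\{x\}}x$, and there is at least
one. The persistent classes and transitions are thus determined by at most $N^3$
tests of the form~\eqref{eq:test}.
\end{proposition}

The next result shows that persistence generalises classical recurrence.

\begin{proposition}\label{prop:recurrence}
For any states $x$ and $y$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $(x,y)$ is not a persistent transition;
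\item there are $g\in\LL(\X)$ and $\delta>0$ with $\uT g\leq g$ and
  $\uT(g+\delta\I{y})(x)\leq g(x)$;
\item for every initial state, the upper expected number of jumps from $x$ to $y$
  in the first $n$ steps is bounded in $n$.
\end{enumerate}
\end{proposition}

The \emph{period} $d_C$ of a persistent class $C$ is the greatest common divisor
of the lengths of its closed $\to_C$-paths, and $C$ is \emph{aperiodic} if
$d_C=1$. Like any strongly connected graph \cite[Section~1.4]{kemeny}, $C$ splits
into $d_C$ \emph{cyclic classes} that every path visits in a fixed cyclic order.
Any two states in the same cyclic class are joined by paths of every length that
is a large enough multiple of $d_C$.

We write $\Z$ for the set of the cyclic classes of all persistent classes, and
$Z(x)$ for the one that contains a persistent state $x$. Let $\sigma$ be the
permutation of $\Z$ that sends each cyclic class to the next, so that
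$Z(y)=\sigma Z(x)$ for every persistent transition $(x,y)$. The order of $\sigma$
is
\begin{equation}
  p\coloneqq\lcm\{d_C\colon C\text{ is a persistent class}\}.
\end{equation}
If $g\in\LL(\X)$ is constant on each cyclic class, its \emph{trace}
$\tr g\in\LL(\Z)$ is given by $(\tr g)(Z(x))\coloneqq g(x)$.

\section{Limit behaviour of stationary imprecise Markov chains}\label{sec:convergence}

\begin{theorem}[Perron--Frobenius Theorem, General Form]\label{thm:main}
Consider any stationary imprecise Markov chain with finite state set.
\begin{enumerate}[\upshape(i)]
\item For every $h\in\LL(\X)$ the limit $Lh\coloneqq\lim_{n\to\infty}\uT^{np}h$
  exists. The periodic points of\/ $\uT$ are exactly the maps $Lh$.
\item Every periodic point $\xi$ is constant on each cyclic class, and
  $\tr\uT\xi=(\tr\xi)\circ\sigma$. The trace is an isometric order isomorphism
  from the set of periodic points onto a closed convex cone $\A\subseteq\LL(\Z)$.
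  This cone contains the constants, is closed under point-wise minima, and has
  non-empty interior.
\item The periods of the periodic points are exactly the divisors of $p$. The
  traces of the fixed points form a convex set whose dimension equals the number
  of persistent classes.
\item For every $\uE_1$ and every $t\geq1$, $\uE_{np+t}$ converges point-wise to
  $\uE_1\circ\uT^{t-1}\circ L$ as $n\to\infty$. The $\uT$-invariant upper
  expectations are exactly the functionals $h\mapsto\uU(\tr Lh)$, where $\uU$ is
  an upper expectation on $\LL(\Z)$ with $\uU(\alpha\circ\sigma)=\uU(\alpha)$ for
  all $\alpha\in\LL(\Z)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Convergence Criterion]\label{cor:convergence}
The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item every persistent class is aperiodic;
\item $\uT$ is convergent;
\item $\uE_n$ converges point-wise for every initial upper expectation $\uE_1$;
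\item the upper probability $\uT^nI_A(x)$ converges for all $A\subseteq\X$ and
  $x\in\X$.
\end{enumerate}
Moreover, $\uT$ is ergodic if and only if $\lvert\Z\rvert=1$.
\end{corollary}
\noindent
So convergence for events already implies convergence for all real-valued maps,
even though upper probabilities do not determine upper expectations.

Nothing can be added to the list of properties of $\A$ in
Theorem~\ref{thm:main}(ii).

\begin{proposition}\label{prop:realisation}
Let $\sigma$ be a permutation of a non-empty finite set $\Z$. Let
$\A\subseteq\LL(\Z)$ be a closed convex cone that contains the constants and is
closed under point-wise minima and under $\alpha\mapsto\alpha\circ\sigma$. Then
some upper transition operator on $\LL(\Z)$ has $\A$ as its set of periodic
points, and acts on it by $\alpha\mapsto\alpha\circ\sigma$.
\end{proposition}

We now relate these results to earlier ones. By \cite[Proposition~3]{hermans}, the
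regularly absorbing chains are the ergodic ones. Theorem~\ref{thm:old} is
therefore the case $\lvert\Z\rvert=1$ of Theorem~\ref{thm:main}, in which there is
only one choice for $\uU$.

The \emph{critical graph} of $\uT$ consists of the transitions that have positive
probability inside a recurrent class of some transition matrix whose rows belong
to the sets $\Q(\cdot\vert x)$. Let $c(\uT)$ be the least common multiple of the
periods of its strongly connected components. Akian and Gaubert
\cite[Theorem~1.1]{akian} prove that $\uT^{nc(\uT)}h$ always converges. They also
prove that restriction to the critical graph maps the fixed points isomorphically
onto a convex set that is closed under minima, and whose dimension is \emph{at
most} the number of components; there is a similar statement for periodic points.
Asymptotic periodicity itself holds for all bounded orbits of maps that are
non-expansive in the supremum norm \cite{sine}.

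The existence of limit cycles, the idea of describing them by their restrictions,
and the use of maximum principles for this purpose are thus not ours. What is new
is the graph of persistent transitions, and the fact that it turns the upper
bounds into equalities. By Proposition~\ref{prop:polytope} and
Eq.~\eqref{eq:monotone}, every critical transition is persistent. The inclusion
can be strict: in Example~\ref{ex:two} we have $c(\uT)=12$ and $p=2$.

If all credal sets are polytopes, the two graphs coincide. Indeed, averaging the
mass functions provided by Proposition~\ref{prop:polytope} gives a transition
matrix that has a given persistent class as a recurrent class and uses all its
persistent transitions. We then recover the known exact results
\cite{sf77,sf78,akian}. Corollary~\ref{cor:convergence} supplies the general
necessary and sufficient condition for the convergence studied in \cite{debock}.
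Example~\ref{ex:leak} shows why upper accessibility and lower reachability cannot
suffice for this.

\section{Convex operators}\label{sec:convex}
When rewards are attached to the transitions, backwards recursion leads to
operators that are convex but no longer non-negatively homogeneous. These are the
operators studied in \cite{akian}, and our results hold in that generality.

Let $G\colon\LL(\X)\to\LL(\X)$ be monotone, have convex components, and satisfy
$G(h+\mu)=Gh+\mu$ for all real $\mu$. Suppose that $G$ has an \emph{eigenvector}
$v$, meaning that $Gv=v+\lambda$ for some real $\lambda$. The number $\lambda$ is
then unique, since $G^nh/n\to\lambda$ for every $h$. Let
\begin{equation}\label{eq:normalise}
  Fh\coloneqq G(v+h)-v-\lambda,
\end{equation}
and apply Definitions~\ref{def:access} and~\ref{def:persistent} with $F$ in the
place of $\uT$.

\begin{theorem}[Convex Spectral Theorem, Exact Form]\label{thm:convex}
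The persistent classes and transitions do not depend on the choice of $v$.
Proposition~\ref{prop:algorithm} and Theorem~\ref{thm:main}{\upshape(i)--(iii)}
hold for $F$, with `convex set' instead of `convex cone'. In particular:
\begin{enumerate}[\upshape(i)]
\item for $r\geq1$, the sequence $G^{nr}h-nr\lambda$ converges for every $h$ if
  and only if $p$ divides $r$;
\item the set of eigenvectors of $G$ is isometric to a convex set whose dimension
  equals the number of persistent classes.
\end{enumerate}
\end{theorem}
\noindent
Akian and Gaubert point out that their critical graph cannot determine this
dimension in general. The case of dimension one, where the eigenvector is unique
up to a constant, was characterised by Akian, Gaubert and Hochart \cite{agh}.

\section{Examples}\label{sec:examples}
\subsection{Cycles with a leak}
The first example is a variation on the use of a quadratic leak in \cite{debock},
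where it serves to show that the sufficient condition given there is not
necessary.

\begin{example}[One cycle]\label{ex:leak}
Let $\X=\{a,b,c\}$. Let $\varphi\colon[0,\frac14]\to[0,\frac14]$ be continuous and
convex, with $\varphi(0)=0$ and $\varphi(t)>0$ for $t>0$. From $b$ the system
moves to $a$, and $c$ is absorbing. The credal set $\Q(\cdot\vert a)$ is the
convex hull of the mass functions
\[
  q_t\coloneqq t\I{a}+(1-t-\varphi(t))\I{b}+\varphi(t)\I{c},
  \qquad 0\leq t\leq\tfrac14.
\]
Call the resulting operator $\uT_\varphi$. The persistent classes are $\{c\}$ and
$C=\{a,b\}$. We always have $a\to_Cb\to_Ca$, while $a\to_Ca$ if and only if
$\inf_{t>0}\varphi(t)/t=0$. So $\uT_\varphi$ is convergent if and only if
$\varphi'(0)=0$.

The supports of the elements of $\Q(\cdot\vert a)$ are $\{b\}$ and $\X$, whatever
$\varphi$ is. Hence the critical graph does not depend on $\varphi$, and neither
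does the positivity of any $\uT_\varphi^nI_A(x)$ or $\lT_\varphi^nI_A(x)$. These
data cannot decide convergence.~$\blacklozenge$
\end{example}

\begin{example}[Two cycles]\label{ex:two}
Take an absorbing state $c$ and two deterministic cycles $a_0,\dots,a_3$ and
$b_0,\dots,b_5$. Enlarge the credal sets in $a_0$ and $b_0$ to the convex hulls
of, respectively,
\[
  (1-t-t^2)\I{a_1}+t\I{b_1}+t^2\I{c}
  \quad\text{and}\quad
  (1-t-t^2)\I{b_1}+t\I{a_1}+t^2\I{c},
\]
with $0\leq t\leq\frac14$. The critical graph consists of the two cycles and the
loop in $c$. It bounds the period by $12$, the dimension of the periodic points by
$11$, and that of the fixed points by $3$. But the two cycles together form one
persistent class, of period $2$. The true values are therefore $2$, $3$
and~$2$.~$\blacklozenge$
\end{example}

\subsection{Two limitations that cannot be avoided}
The test~\eqref{eq:test} involves arbitrarily small $\epsilon$, and
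Theorem~\ref{thm:main} gives no rate of convergence. Both features are
unavoidable, already for three states.

\begin{proposition}\label{prop:sharp}
Consider the operators of Example~\ref{ex:leak}.
\begin{enumerate}[\upshape(i)]
\item Let $\varphi(t)=t^2$, so $\uT_\varphi$ is convergent. For every finite set
  $\mathcal{H}\subseteq\LL(\X)$ there is a non-convergent $\uT_\psi$ that agrees
  with $\uT_\varphi$ on $\mathcal{H}$.
\item For every real sequence $r_n\to0$ there is a convergent $\uT_\varphi$ with
  $\lVert\uT_\varphi^n\I{a}-L\I{a}\rVert_\infty\geq r_n$ for all large $n$.
\end{enumerate}
\end{proposition}
\noindent
By (i), no procedure that evaluates the operator finitely many times, even
adaptively, can decide convergence. Ergodicity, in contrast, can be decided in
this way \cite{hermans}.

\section{Conclusions}
The persistent classes do for an arbitrary finite imprecise Markov chain what the
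recurrent classes do for a precise one. They decide convergence, they determine
the periods and the number of free parameters in the limit, and they lead to a
representation of all invariant upper expectations. This answers the question
about periods and periodic points raised in \cite{source}.

The classification reduces to polynomially many one-step tests. How hard a single
test is depends on how the credal sets are given; for polytopes it is a linear
program, by Proposition~\ref{prop:polytope}. We have not characterised the chains
that approach their limit cycles geometrically fast.
Proposition~\ref{prop:sharp}(ii) shows that any rate requires further assumptions
on the credal sets.

\appendix
\section{Proofs}
Throughout, $F$ is a monotone operator on $\LL(\X)$ with convex components, such
that $F0=0$ and $F(h+\mu)=Fh+\mu$ for all real $\mu$. This covers upper transition
operators as well as the operators~\eqref{eq:normalise}. Any such $F$ satisfies
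$\min h\leq Fh\leq\max h$, and is non-expansive and therefore continuous.
Persistence refers to $F$.

For each state $x$, let
\[
  \K_x\coloneqq\{u\in\LL(\X)\colon F(su)(x)\leq0\text{ for some }s>0\}.
\]
By convexity and $F0=0$, if the inequality holds for some $s$ then it holds for
all smaller positive $s$. Using convexity once more, we see that $\K_x$ is closed
under non-negative linear combinations. By monotonicity, $w\leq u$ and $u\in\K_x$
imply $w\in\K_x$.

For $x\in B$, let $S_B(x)\coloneqq\{y\in B\colon x\to_By\}$. Let $S(x)$ be the set
of all $y$ such that $(x,y)$ is a persistent transition. It is non-empty exactly
when $x$ is persistent.

\begin{lemma}\label{lem:cone}
Let $x,y\in B$. Then $x\not\to_By$ if and only if $\I{y}-MI_{B^c}\in\K_x$ for some
$M\geq0$. Consequently, for all large enough $M$,
\begin{equation}\label{eq:nonedges}
  I_{B\setminus S_B(x)}-MI_{B^c}\in\K_x.
\end{equation}
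\end{lemma}

\begin{proof}
If $F(\epsilon\I{y}-I_{B^c})(x)\leq0$, take $M=1/\epsilon$. Conversely, suppose
that $F(s\I{y}-sMI_{B^c})(x)\leq0$. We may decrease $s$ until $sM\leq1$, and then
$F(s\I{y}-I_{B^c})(x)\leq0$ by monotonicity. Summing over $y\in B\setminus S_B(x)$
gives Eq.~\eqref{eq:nonedges}.
\end{proof}

The following lemma is the key step. It combines the rounds of the refinement
procedure, each at its own scale, into a single Lyapunov function. We write
$B_k(x)$ for the block of $\Pi_k$ that contains $x$, and
$S_k(x)\coloneqq S_{B_k(x)}(x)$.

\begin{lemma}\label{lem:scales}
For every $k\geq0$ there is a map $W_k$, constant on the blocks of\/ $\Pi_k$, such
that
\begin{equation}\label{eq:W}
  W_k-W_k(x)+I_{S_k(x)^c}\in\K_x\quad\text{for all $x\in\X$}.
\end{equation}
\end{lemma}

\begin{proof}
We construct $W_k$ together with a map $V_k$, also constant on the blocks of
$\Pi_k$, such that
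\begin{equation}\label{eq:Vk}
  V_k-V_k(x)+I_{B_k(x)^c}\in\K_x\quad\text{for all $x\in\X$}.
\end{equation}
Start with $V_0\coloneqq0$. Given $V_k$, choose $M\geq0$ such that
Eq.~\eqref{eq:nonedges} holds with $B=B_k(x)$ for every $x$. Adding $M+1$ times
the map in Eq.~\eqref{eq:Vk} to the map in Eq.~\eqref{eq:nonedges} gives
Eq.~\eqref{eq:W}, with $W_k\coloneqq(M+1)V_k$.

To construct $V_{k+1}$, let $\rho(x)\in\{1,\dots,N\}$ be the number of states that
can be reached from $x$ by a $\to_{B_k(x)}$-path, $x$ included. The map $\rho$ is
constant on the blocks of $\Pi_{k+1}$. If $y\in S_k(x)\setminus B_{k+1}(x)$, then
$x$ cannot be reached from $y$, so $\rho(y)\leq\rho(x)-1$. Therefore
\[
  \rho-\rho(x)+I_{B_{k+1}(x)^c}\leq NI_{S_k(x)^c}.
\]
For $V_{k+1}\coloneqq NW_k+\rho$ we get
\[
  V_{k+1}-V_{k+1}(x)+I_{B_{k+1}(x)^c}\leq N\bigl(W_k-W_k(x)+I_{S_k(x)^c}\bigr).
\]
The right-hand side belongs to $\K_x$, so the left-hand side does too.
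\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polytope}]
The first statement is immediate. For the second, suppose that there is no such
$q$. Then each of the finitely many extreme points with $q(y)>0$ has $q(B^c)>0$.
For small enough $\epsilon$, we thus have $\epsilon q(y)\leq q(B^c)$ at all
extreme points, and Eq.~\eqref{eq:test} fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}, for $F$]
The number of blocks increases until the partition stops changing, so
$\Pi_N=\Pi_{N-1}$. By Eq.~\eqref{eq:monotone} and induction on $k$, every
persistent set is contained in a block of $\Pi_k$. Every block $B$ of $\Pi_{N-1}$
is a single communication class for $\to_B$. It is therefore either persistent, or
a singleton without a loop, which contains no persistent set. This identifies the
persistent classes, and shows that $S_{N-1}(x)=S(x)$ for all $x$. Each of the $N$
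rounds needs at most $N^2$ tests.

Now let $V\coloneqq\gamma W_{N-1}$, which is constant on each persistent class. By
Lemma~\ref{lem:scales}, for small enough $\gamma>0$,
\begin{equation}\label{eq:lyapunov}
  F(V+\gamma I_{S(x)^c})(x)\leq V(x)\quad\text{for all $x\in\X$}.
\end{equation}
In particular,
\begin{equation}\label{eq:strict}
  FV\leq V,\quad\text{and}\quad FV(x)\leq V(x)-\gamma\text{ if $x$ is not persistent}.
\end{equation}
Since $FV\geq\min V$, any state that minimises $V$ is persistent.
\end{proof}

We keep these $V$ and $\gamma$ from now on.

\begin{lemma}[Minimum principle]\label{lem:minimum}
Let $x$ be persistent, let $m$ be real, and suppose that $g\geq m$ on
$\sigma Z(x)$. Then $Fg(x)\geq m$. The inequality is strict if $g(y)>m$ for some
$y\in S(x)$.
\end{lemma}

\begin{proof}
Let $C$ be the persistent class of $x$ and $Z\coloneqq\sigma Z(x)$, so
$S(x)=S_C(x)\subseteq Z$. Suppose that $\delta\coloneqq g(y)-m>0$ for some
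$y\in S(x)$, and yet $Fg(x)\leq m$. Then $g-m\in\K_x$. For some $M'\geq0$ we have
$g-m\geq\delta\I{y}-M'I_{Z^c}$, so the latter map belongs to $\K_x$ as well. By
Eq.~\eqref{eq:nonedges}, $I_{C\setminus Z}-MI_{C^c}\in\K_x$ for some $M\geq0$.
Hence $\K_x$ contains
\[
  \delta\I{y}-M'I_{Z^c}+M'(I_{C\setminus Z}-MI_{C^c})=\delta\I{y}-M'(1+M)I_{C^c}.
\]
By Lemma~\ref{lem:cone}, this contradicts $x\to_Cy$. So the second statement
holds. For the first, apply the second to $g+\delta\I{y}$, with any $y\in S(x)$,
and let $\delta\downarrow0$.
\end{proof}

Iterating the first statement gives, for persistent $x$ and all $n\geq0$,
\begin{equation}\label{eq:iterated}
  F^ng(x)\geq\min\{g(y)\colon y\in\sigma^nZ(x)\}.
\end{equation}
Call a sequence $(g_n)$ in $\LL(\X)$ a \emph{supersolution} if $Fg_n\leq g_{n+1}$
for all $n$, and a \emph{subsolution} if $Fg_n\geq g_{n+1}$ for all $n$. We take
periodic sequences to be indexed by all integers.

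\begin{lemma}\label{lem:flatten}
For every bounded supersolution $(g_n)_{n\geq0}$ there is an $\alpha\in\LL(\Z)$
such that $g_n(x)-\alpha(\sigma^nZ(x))\to0$ for all persistent $x$. If $(g_n)$ is
periodic, then $g_n(x)=\alpha(\sigma^nZ(x))$ for all $n$ and all persistent $x$.
\end{lemma}

\begin{proof}
Fix $Z\in\Z$, and let $m_n$ be the minimum of $g_n$ on
$Z_n\coloneqq\sigma^{-n}Z$. For $x\in Z_{n+1}$, Lemma~\ref{lem:minimum} gives
$g_{n+1}(x)\geq Fg_n(x)\geq m_n$. So $m_n$ is non-decreasing and has a finite
limit $m$. We let $\alpha(Z)\coloneqq m$, and must show that the maximum of $g_n$
on $Z_n$ tends to $m$ too.

If it does not, there are $\eta>0$, a state $y$ and indices $n_1<n_2<\cdots$ with
$y\in Z_{n_k}$ and $g_{n_k}(y)\geq m+\eta$. Let $Y\coloneqq Z(y)$, which equals
$Z_{n_k}$ for all $k$. Choose a multiple $\ell$ of $p$ such that from every state
in $Y$ there is a path of $\ell$ persistent transitions to $y$. After passing to a
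subsequence, we may assume that $g_{n_k+t}$ converges to some $\omega_t$ for each
$t=0,\dots,\ell$. Then $\omega_0(y)>m$, $F\omega_t\leq\omega_{t+1}$ for $t<\ell$,
and
\begin{equation}\label{eq:minomega}
  \min\{\omega_t(z)\colon z\in\sigma^{-t}Y\}=m\quad\text{for $t=0,\dots,\ell$}.
\end{equation}
Take any $x\in Y$ and a path $x=x_\ell,x_{\ell-1},\dots,x_0=y$ of persistent
transitions, so $x_t\in\sigma^{-t}Y$. By the strict part of
Lemma~\ref{lem:minimum}, $\omega_t(x_t)>m$ implies $\omega_{t+1}(x_{t+1})>m$.
Hence $\omega_\ell(x)>m$ for all $x$ in $Y=\sigma^{-\ell}Y$, which contradicts
Eq.~\eqref{eq:minomega}.

The last statement holds because a periodic sequence that tends to zero vanishes.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $(f_n)$ be a periodic subsolution and $(g_n)$ a periodic supersolution. If
$f_n\leq g_n$ on the persistent states for all $n$, then $f_n\leq g_n$ on $\X$ for
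all $n$.
\end{lemma}

\begin{proof}
Add a constant to $V$ to obtain a map $V'$ with $V'\geq f_n$ for all $n$. It still
satisfies Eq.~\eqref{eq:strict}. For $0<\theta<1$, let
$g_n^\theta\coloneqq(1-\theta)g_n+\theta V'$. Let $\mu$ be the maximum of
$f_n(x)-g^\theta_n(x)$ over all $n$ and $x$, which exists by periodicity. If
$\mu>0$, it is attained at some index $n+1$ and some state $x$ that is not
persistent. Convexity and Eq.~\eqref{eq:strict} then give
\[
  f_{n+1}(x)\leq Ff_n(x)\leq Fg_n^\theta(x)+\mu
  \leq g^\theta_{n+1}(x)-\theta\gamma+\mu=f_{n+1}(x)-\theta\gamma,
\]
which is impossible. So $f_n\leq g_n^\theta$ for all $n$, and we let
$\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recurrence}]
We prove the equivalence of (i) and (ii) for $F$. If $y\notin S(x)$, then
Eq.~\eqref{eq:lyapunov} gives (ii) with $g=V$ and $\delta=\gamma$. Conversely, let
$Fg\leq g$. Lemma~\ref{lem:flatten}, applied to the constant sequence $g$, shows
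that $g$ is constant on each persistent class. If $y\in S(x)$, then
Lemma~\ref{lem:minimum} with $m=g(x)$ gives $F(g+\delta\I{y})(x)>g(x)$ for all
$\delta>0$. So (ii) fails.

Now let $F=\uT$, and let $u_n(z)$ be the upper expected number of jumps in (iii)
for the initial state $z$. By backwards recursion \cite[Theorem~3.1]{source},
$u_0=0$ and $u_{n+1}=Hu_n$, where
\[
  Hu(z)\coloneqq\uT\bigl(u+\I{x}(z)\I{y}\bigr)(z).
\]
The operator $H$ is monotone and continuous, and $H0\geq0$, so $u_n$ is
non-decreasing. If it is bounded, its limit $g$ satisfies $\uT g\leq Hg=g$, which
gives (ii) with $\delta=1$. Conversely, if (ii) holds, we may scale $g$ and add a
constant so that $\delta=1$ and $g\geq0$. Then $Hg\leq g$, and $u_n\leq g$ by
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(i)--(iii)}, for $F$]
(i) The orbit $(F^nh)$ is bounded. For each integer $t$, define point-wise
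\[
  f_t\coloneqq\limsup_{n\to\infty}F^{np+t}h
  \quad\text{and}\quad
  g_t\coloneqq\liminf_{n\to\infty}F^{np+t}h.
\]
Both sequences are $p$-periodic. For any $\epsilon>0$ and all large $n$ we have
$g_t-\epsilon\leq F^{np+t}h\leq f_t+\epsilon$. Applying $F$ shows that $(g_t)$ is
a supersolution and $(f_t)$ a subsolution. By Lemma~\ref{lem:flatten}, applied to
the orbit, they agree on the persistent states. By Lemma~\ref{lem:comparison} they
agree everywhere. So $Lh$ exists, and $F^pLh=Lh$ by continuity. Conversely, if
$F^r\xi=\xi$, then $\xi=F^{nrp}\xi\to L\xi$.

(ii) Lemma~\ref{lem:flatten}, applied to the orbit of a periodic point $\xi$,
shows that $\xi$ has a trace and that $\tr F^n\xi=(\tr\xi)\circ\sigma^n$. For
periodic points $\xi$ and $\zeta$, Lemma~\ref{lem:comparison} then shows that
$\xi\leq\zeta$ if and only if $\tr\xi\leq\tr\zeta$. Applying this with $\zeta+\mu$
in the place of $\zeta$, and by symmetry, we see that the trace is an isometry.
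The periodic points are the fixed points of $F^p$ and form a closed set, so their
image $\A$ is complete, and hence closed.

We claim that
\begin{equation}\label{eq:A}
  \A=\{\tr g_0\colon(g_n)\text{ is a $p$-periodic supersolution}\},
\end{equation}
where the traces exist by Lemma~\ref{lem:flatten}. The orbit of a periodic point
is such a supersolution, which gives one inclusion. For the other,
Eq.~\eqref{eq:iterated} and monotonicity give, for persistent $x$,
\[
  g_0(x)\leq F^{np}g_0(x)\leq g_{np}(x)=g_0(x).
\]
So $\tr g_0=\tr Lg_0\in\A$.

The $p$-periodic supersolutions include the constants, and are closed under convex
combinations and point-wise minima. If $F=\uT$, they are also closed under
multiplication by non-negative reals. By Eq.~\eqref{eq:A}, $\A$ inherits these
properties.

To find interior points, take any $\beta\in\LL(\Z)$ with $0\leq\beta\leq\gamma$.
Let $u_n(x)\coloneqq\beta(\sigma^nZ(x))$ if $x$ is persistent, and
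$u_n(x)\coloneqq0$ otherwise. Fix any state $x$. For $y\in S(x)$ we have
$u_n(y)=u_{n+1}(x)$, and for all other $y$ we have
$u_n(y)\leq u_{n+1}(x)+\gamma$. So Eq.~\eqref{eq:lyapunov} gives
\[
  F(V+u_n)(x)\leq F(V+\gamma I_{S(x)^c})(x)+u_{n+1}(x)\leq V(x)+u_{n+1}(x).
\]
Thus $(V+u_n)$ is a $p$-periodic supersolution, and by Eq.~\eqref{eq:A},
\begin{equation}\label{eq:cube}
  \tr V+[0,\gamma]^{\Z}\subseteq\A.
\end{equation}

(iii) By (ii), the period of $\xi$ is the least $r\geq1$ with
$(\tr\xi)\circ\sigma^r=\tr\xi$, so it divides $p$. Conversely, let $r$ divide $p$.
Choose a cyclic class $Z_C$ in each persistent class $C$. Let
$\beta(\sigma^iZ_C)\coloneqq\gamma$ if $\gcd(r,d_C)$ divides $i$, and
$\beta(\sigma^iZ_C)\coloneqq0$ otherwise. Since $(\tr V)\circ\sigma=\tr V$, the
periodic point with trace $\tr V+\beta$ has period
\[
  \lcm_C\gcd(r,d_C)=\gcd(r,p)=r.
\]
The traces of the fixed points are the elements of $\A$ in the subspace
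$\{\alpha\colon\alpha\circ\sigma=\alpha\}$, whose dimension is the number of
persistent classes. By Eq.~\eqref{eq:cube}, they include a non-empty open subset
of this subspace.
\end{proof}

The last part of the theorem needs one more lemma.

\begin{lemma}\label{lem:majorant}
Let $\A$ and $\sigma$ be as in Proposition~\ref{prop:realisation}. Then every
$\alpha\in\LL(\Z)$ has a least majorant $R\alpha$ in $\A$. The map $R$ is an upper
transition operator, and $R(\alpha\circ\sigma)=(R\alpha)\circ\sigma$.
\end{lemma}

\begin{proof}
The set $\{\beta\in\A\colon\beta\geq\alpha\}$ contains the constant $\max\alpha$,
and is closed and bounded below. So some element of it minimises the sum of the
coordinates. Because the set is closed under minima, this is its least element.
Clearly $\min\alpha\leq R\alpha\leq\max\alpha$. Subadditivity and non-negative
homogeneity follow because $\A$ is a convex cone. Finally, composition with
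$\sigma$ is an order automorphism of $\LL(\Z)$, and it maps $\A$ onto itself since
$\sigma$ has finite order. It therefore commutes with $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(iv)}]
The first statement follows from (i) and continuity. The operator $L$ is a
point-wise limit of upper transition operators, so it is one itself. It commutes
with $\uT$, whence $\tr L\uT h=(\tr Lh)\circ\sigma$. Every functional of the
stated form is therefore a $\uT$-invariant upper expectation.

Conversely, let $\uE$ be $\uT$-invariant, so $\uE=\uE\circ L$ by continuity. For
$\alpha\in\A$, let $\xi_\alpha$ be the periodic point with trace $\alpha$. By
(ii), the map $\alpha\mapsto\xi_\alpha$ is monotone and non-negatively
homogeneous, preserves constants, and satisfies
$\xi_{\alpha\circ\sigma}=\uT\xi_\alpha$. It is subadditive by
Lemma~\ref{lem:comparison}, applied to $f_n=\uT^n\xi_{\alpha+\beta}$ and
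$g_n=\uT^n\xi_\alpha+\uT^n\xi_\beta$. With $R$ as in Lemma~\ref{lem:majorant}, it
follows that $\uU(\alpha)\coloneqq\uE(\xi_{R\alpha})$ defines an upper expectation
on $\LL(\Z)$, and that
$\uU(\alpha\circ\sigma)=\uE(\uT\xi_{R\alpha})=\uU(\alpha)$. Finally,
$\uU(\tr Lh)=\uE(Lh)=\uE(h)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convergence}]
If (a) holds, then $p=1$, which gives (b). Continuity of $\uE_1$ then gives (c),
and the choice $\uE_1(h)=h(x)$ gives (d).

Suppose that (a) fails for the class $C$. Since $\A$ has non-empty interior, there
is a periodic point $\xi$ whose trace $\alpha$ is injective. Let $Z$ be the cyclic
class in $C$ on which $\alpha$ is largest. As $\sigma Z\neq Z$, we have
$\alpha(\sigma Z)<\alpha(Z)$. For small $\delta>0$, the periodic point
$\zeta\coloneqq1+\delta(\xi-\alpha(Z))$ is non-negative and equals $1$ on $Z$, so
$I_Z\leq\zeta$. For $x\in Z$ and all $n$, Eq.~\eqref{eq:iterated} gives
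$\uT^{np}I_Z(x)=1$, whereas
\[
  \uT^{np+1}I_Z(x)\leq\uT\zeta(x)=1+\delta\bigl(\alpha(\sigma Z)-\alpha(Z)\bigr)<1.
\]
So (d) fails.

By Theorem~\ref{thm:main}(i), ergodicity means that all periodic points are
constant. By Theorem~\ref{thm:main}(ii), this happens exactly when
$\lvert\Z\rvert=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realisation}]
With $R$ as in Lemma~\ref{lem:majorant}, let
$\uT\alpha\coloneqq(R\alpha)\circ\sigma$. This upper transition operator maps
$\LL(\Z)$ into $\A$, so all its periodic points lie in $\A$. On $\A$ it acts by
composition with $\sigma$, so all elements of $\A$ are periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Proposition~\ref{prop:algorithm} and Theorem~\ref{thm:main}(i)--(iii) were proved
for $F$. So was the equivalence of (i) and (ii) in
Proposition~\ref{prop:recurrence}. With $w=v+g$, it says that $(x,y)$ is not
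persistent if and only if there are $w\in\LL(\X)$ and $\delta>0$ with
\[
  Gw\leq w+\lambda\quad\text{and}\quad G(w+\delta\I{y})(x)\leq w(x)+\lambda.
\]
This condition does not involve $v$, and the persistent transitions determine the
persistent classes.

Next, $G^n(v+h)-n\lambda=v+F^nh$. The sequence $F^{nr}h$ converges for all $h$ if
$p$ divides $r$. Otherwise it does not converge when $h$ is a periodic point of
period $p$. This proves (i). Statement (ii) holds because the eigenvectors of $G$
are the maps $v+\xi$ with $F\xi=\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) For each $h\in\mathcal{H}$, choose $t_h$ such that $q_{t_h}$ attains the
maximum that defines $\uT_\varphi h(a)$. Let $\psi$ be the piecewise linear
interpolant of $\varphi$ with nodes $0$, $\frac14$ and the $t_h$. The credal set
in $a$ for $\psi$ is the convex hull of the $q_t$ at these nodes. It is included
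in the credal set for $\varphi$ and contains every $q_{t_h}$, so the two operators
agree on $\mathcal{H}$. But $\psi'(0)>0$, so $\uT_\psi$ is not convergent.

(ii) Choose positive integers $n_1<n_2<\cdots$ such that $r_k\leq2^{-j-3}$ for
$k>n_j$. Let $\tau_j\coloneqq1/(3n_j)$ and
\[
  \varphi(t)\coloneqq\sum_{j\geq1}2^{-j}\max\{t-\tau_j,0\}.
\]
This function meets the requirements of Example~\ref{ex:leak}, and
$\varphi'(0)=0$. Write $\uT=\uT_\varphi$ and $h=\I{a}$. We have $\uT^nh(c)=0$ and
$\uT^{2k}h(a)=1$ for all $n$ and $k$. Since $\{a,b\}$ is a single cyclic class,
$Lh(b)=Lh(a)=1$.

Let $e_k\coloneqq1-\uT^{2k}h(b)\in[0,1]$, so $e_0=1$. From
$\uT^{2k+2}h(b)=\uT^{2k+1}h(a)$ we get
\[
  e_{k+1}=e_k-\max_{0\leq t\leq1/4}\bigl[te_k-\varphi(t)(1-e_k)\bigr].
\]
Hence $\frac34e_k\leq e_{k+1}\leq e_k$. If $e_k\leq2^{-j-1}$, then
$\varphi(t)(1-e_k)\geq e_k(t-\tau_j)$, and so $e_{k+1}\geq(1-\tau_j)e_k$. The
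first term that does not exceed $2^{-j-1}$ is at least $\frac34\,2^{-j-1}$.
Therefore
\[
  e_k\geq\tfrac34\,2^{-j-1}(1-\tau_j)^k\geq2^{-j-2}\quad\text{for all $k\leq n_j$}.
\]
For $n_j<k\leq n_{j+1}$ this gives $e_k\geq2^{-j-3}\geq r_k$. Since $\uT$ is
non-expansive and fixes $Lh$, we conclude that for all $k>n_1$,
\[
  \lVert\uT^kh-Lh\rVert_\infty\geq\lVert\uT^{2k}h-Lh\rVert_\infty\geq e_k\geq r_k.
  \qedhere
\]
\end{proof}

\end{document}
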